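# Real and strongly real classes in finite linear and unitary groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the real and the strongly real elements of every group $G/Y$, where $SL_n(q)\le G\le GL_n(q)$ or $SU_n(q)\le G\le GU_n(q)$ and $Y$ is central. There is no restriction on $n$ or $q$. In particular we determine and count the strongly real classes of the unitary groups in characteristic $2$, a case left open by Gates, Singh and Vinroot. We then determine exactly which of these groups have all their real elements strongly real. This extends the main theorem of Gill and Singh, and corrects it for an infinite family beginning with $PSL_4(5)$.

## 1. Introduction

An element $g$ of a group is *real* if $hgh^{-1}=g^{-1}$ for some $h$ in the group. It is *strongly real* if $h$ can be chosen with $h^2=1$. We say that a group has **property (P)** if all its real elements are strongly real.

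### Previous results

- Gill and Singh [GS], building on Wonenburger [Wo] and Gow [Go], treated $GL_n(q)$, $PGL_n(q)$ and the quasi-simple covers of $PSL_n(q)$. Their main theorem [GS, Theorem 1.1] lists those with property (P).
- Gates, Singh and Vinroot [GSV] classified the strongly real classes of $GU_n(q)$ for odd $q$. Bünger also treated unitary groups in characteristic different from $2$; see [dSP].
- For even $q$, the paper [GSV] reduces the problem to unipotent elements and gives partial results. Elements of an embedded symplectic group are strongly real, but not conversely. Regular unipotent elements in odd dimension greater than $1$ are not strongly real [GV].
- Schaeffer Fry and Vinroot [SV] classified the real classes of $SU_n(q)$, and its strongly real classes for odd $q$. Amparo and Vinroot [AV] classified and counted the real classes of $PGU_n(q)$.
- Kim, Trefethen and Vinroot [KTV] studied property (P) for the groups $P\Omega^\pm_{4m+2}(q)$, which include $PSL_4(q)$ and $PSU_4(q)$. In particular they showed that it fails for $PSU_4(q)$ when $q\equiv3\pmod 4$.

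### Notation

Let $n\ge2$ and $\varepsilon=\pm1$. Put $\Gamma=GL_n(q)$ if $\varepsilon=1$, and $\Gamma=GU_n(q)$ if $\varepsilon=-1$. Let $k$ be an algebraic closure of $\mathbb F_q$. We identify the centre of $\Gamma$ with the cyclic group
$$Z=\{z\in k^\times: z^{q-\varepsilon}=1\}.$$
For $A\le Z$ write $A^r=\{a^r:a\in A\}$. Given subgroups $D,Y\le Z$ with $Y^n\le D$, put
$$G_D=\{g\in\Gamma:\det g\in D\},\qquad H=G_D/Y .$$
These are the groups of the abstract. We write $r_2$ for the largest power of $2$ dividing an integer $r$.

Let $J_j(\gamma)$ be the Jordan block of size $j$ with eigenvalue $\gamma\in k^\times$. For $g\in\Gamma$, let $m_j(\gamma)$ be the multiplicity of this block in $g$, and let $d(g)$ be the greatest common divisor of the sizes of all the blocks of $g$. For $\lambda\in Z$, call $g$ **$\lambda$-symmetric** if $m_j(\gamma)=m_j(\lambda/\gamma)$ for all $j$ and $\gamma$.

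### Results

**Theorem A.** *Let $q$ be even. An element of $H$ is real if and only if it has a $1$-symmetric preimage $g\in G_D$. If $\varepsilon=1$, it is then strongly real.*

*If $\varepsilon=-1$, let $\nu_1\ge\nu_2\ge\cdots$ be the odd sizes of the Jordan blocks of $g$ with eigenvalue $1$, listed with multiplicity and followed by zeros. Then $gY$ is strongly real if and only if*
$$\nu_{2i-1}-\nu_{2i}\le2\quad\text{for all } i\ge1. \tag{$*$}$$

For odd $q$, let $\chi:Z\to\{\pm1\}$ be the character with kernel $Z^2$. For $g\in\Gamma$ and $\lambda,\mu\in Z$, put
$$\Delta(g,\lambda,\mu)=\{\det h:\ h\in\Gamma,\ hgh^{-1}=\lambda g^{-1},\ h^2=\mu\}.$$

**Theorem B.** *Let $q$ be odd and $g\in G_D$. Fix $\theta\in Z$ with $\chi(\theta)=\varepsilon$.*

**(a)** *The element $gY$ is real in $H$ if and only if $g$ is $\lambda$-symmetric for some $\lambda\in Y$ and, in case $d(g)$ is even, $(-\theta)^{n/2}\in DZ^{d(g)}$.*

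**(b)** *The element $gY$ is strongly real in $H$ if and only if there are $\lambda,\mu\in Y$ such that $g$ is $\lambda$-symmetric and $\Delta(g,\lambda,\mu)$ meets $D$.*

**(c)** *Let $\lambda,\mu\in Z$ and let $g$ be $\lambda$-symmetric. Choose $\alpha,\beta\in k$ with $\alpha^2=\lambda$ and $\beta^2=\mu$. Then $\Delta=\Delta(g,\lambda,\mu)$ is as follows.*

1. *If $\chi(\lambda)=-1$, then $n$ is even and $\Delta=\{(-\chi(\mu))^e(-\mu)^{n/2}\}$, where $e$ is the algebraic multiplicity of $\alpha$ as an eigenvalue of $g$.*
2. *If $\chi(\lambda)=1$, then $\Delta$ is empty if and only if $m_j(\alpha)$ or $m_j(-\alpha)$ is odd for some $j$ with $\varepsilon^{j-1}\chi(\mu)=-1$.*
3. *Suppose that $\chi(\lambda)=1$ and $\Delta\ne\emptyset$. If $\chi(\mu)=1$ and $g$ has a block of odd size with eigenvalue $\alpha$ or $-\alpha$, then $\Delta=\{\beta^n,-\beta^n\}$. Otherwise $n$ is even and $\Delta=\{(-\mu)^{n/2}\}$.*

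**Theorem C.** *If $\varepsilon=1$, then $H$ has property (P) except when $q$ and $|D|$ are both odd and one of the following holds, in which case (P) fails:*

- *$n\equiv2\pmod4$ and $|Y|$ is odd;*
- *$n>2$ and $|Y|_2=n_2=(q-1)_2$.*

*If $\varepsilon=-1$, then $H$ has property (P) if and only if one of the following holds:*

- *$q$ is even and $n\in\{2,4\}$;*
- *$q$ is odd, $n=2$, and either $|Y|_2=(q+1)_2$ or $1<\max(|D|_2,|Y|_2)<(q+1)_2$;*
- *$q\equiv1\pmod4$, $n=4$, $|D|$ is odd and $|Y|$ is even.*

**Corollary D.** *Let $X$ be a finite quasi-simple group with $X/Z(X)\cong PSU_n(q)$, where $n\ge3$. Then $X$ has property (P) if and only if $n=4$, $q\not\equiv3\pmod4$ and $X$ is simple.*

**Corollary E.** *Let $q$ be even and $\varepsilon=-1$. Define $b_m$ and $c_m$ by*
$$\sum_{m\ge0} b_mt^m=\prod_{i\ge1}\frac1{(1-t^{4i-2})(1-qt^{2i})},\qquad \sum_{m\ge0} c_mt^m=(1+t)\prod_{i\ge1}\frac{1+t^{4i}}{(1-t^{4i-2})(1-qt^{2i})}.$$
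*With $\varphi$ denoting Euler's function, the number of strongly real classes of $H$ is*
$$c_n+\sum_{\substack{r\mid\gcd(n,\,|Z:D|)\\ r>1}}\varphi(r)\,b_{n/r}.$$
*In particular, $GU_n(q)$ and $PGU_n(q)$ each have $c_n$ strongly real classes.*

### What is new

To my knowledge, the following are new:

- the criterion $(*)$ and the resulting count;
- for general $n$, the strongly real classes of $PGU_n(q)$, and the real and strongly real classes of $PSU_n(q)$;
- the classification for arbitrary $D$ and $Y$, together with Theorem C and Corollary D;
- the correction described next.

We do not count classes in odd characteristic, and we do not revisit the exceptional covers of $PSL_n(q)$ treated in [GS, §12].

Theorem 1.1(3) of [GS] asserts (P) for every central quotient of $SL_n(q)$ with $4\mid n$. By Theorem C this is false exactly when $|Y|_2=n_2=(q-1)_2\ge4$. The smallest case can be checked by hand.

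**Example.** In $SL_4(5)$, let
$$g=\operatorname{diag}(1,2)\oplus C,\qquad C=\begin{pmatrix}0&2\\1&0\end{pmatrix}.$$
Suppose that $hgh^{-1}=\lambda g^{-1}$. Comparing the eigenvalues lying in $\mathbb F_5$ gives $\lambda=2$. Since $2g^{-1}=\operatorname{diag}(2,1)\oplus C$, the solutions $h$ are the invertible matrices
$$h=\begin{pmatrix}0&u\\v&0\end{pmatrix}\oplus(x+yC).$$
The choice $(u,v,x,y)=(1,-1,1,0)$ has determinant $1$, so $g$ is real in $PSL_4(5)$. If $h^2$ is scalar, then $xy=0$ and $uv=x^2+2y^2$. Hence
$$\det h=-(x^2+2y^2)(x^2-2y^2)=-(x^4+y^4)=-1.$$
So $g$ is not strongly real in $PSL_4(5)$.

The discrepancy comes from "Case 3" of the construction in [GS, §4]. There $g$ is cyclic with characteristic polynomial $(t^2-\zeta)^m$, where $m$ is odd and $\zeta$ is a non-square, and it is claimed that $-1\in\Delta(g,\zeta,1)$. By Theorem B(c) this set is $\{1\}$.

## 2. Preliminaries

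Let $A^{(q)}$ be the matrix obtained by raising each entry of $A$ to the power $q$. On invertible matrices over $k$, define $F(A)=A^{(q)}$ if $\varepsilon=1$, and $F(A)=(A^{(q)})^{-\mathsf T}$ if $\varepsilon=-1$. Then $\Gamma$ is the group of fixed points of $F$ on $GL_n(k)$.

We use the Lang–Steinberg theorem [St, 10.1]: on a connected $F$-stable closed subgroup of $GL_n(k)$, the map $u\mapsto u^{-1}F(u)$ is surjective. The three lemmas of this section are standard.

**Lemma 1.** (i) *A tuple of elements of $GL_n(k)$ that is simultaneously conjugate to its image under $F$ is simultaneously conjugate to a tuple in $\Gamma$.*

(ii) *Elements of $\Gamma$ with the same Jordan form are conjugate in $\Gamma$.*

*Proof.* (i) Suppose $F(g_i)=c^{-1}g_ic$ for all $i$, and write $c=u^{-1}F(u)$. Then $F$ fixes each $ug_iu^{-1}$.

(ii) Suppose that $g$ and $ugu^{-1}$ lie in $\Gamma$. The centralizer $\mathbf C$ of $g$ in $GL_n(k)$ is $F$-stable. It is connected, being open in a vector space. Since $u^{-1}F(u)\in\mathbf C$, we have $u^{-1}F(u)=c^{-1}F(c)$ for some $c\in\mathbf C$. Then $uc^{-1}\in\Gamma$ conjugates $g$ to $ugu^{-1}$. ∎

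Consequently, a Jordan form occurs in $\Gamma$ if and only if $m_j(\gamma)=m_j(\gamma^{\varepsilon q})$ for all $j,\gamma$. We shall specify elements of $\Gamma$ by their Jordan forms. Also, $g$ is $\lambda$-symmetric if and only if it is $\Gamma$-conjugate to $\lambda g^{-1}$.

**Lemma 2** (cf. [Ma, §§3, 6]). *For $g\in\Gamma$ we have $\det C_\Gamma(g)=Z^{d(g)}$.*

*Proof.* Put $d=d(g)$. The centralizer $\mathbf C$ of $g$ in $GL_n(k)$ is an extension of $\prod_{j,\gamma}GL_{m_j(\gamma)}(k)$ by a connected unipotent normal subgroup. Let $\delta_{j,\gamma}$ be the determinants of the nontrivial factors. Then
$$\det|_{\mathbf C}=\psi^d,\qquad\text{where }\psi=\prod\delta_{j,\gamma}^{\,j/d}.$$
The exponents $j/d$ have greatest common divisor $1$, so $\psi:\mathbf C\to k^\times$ is surjective with connected kernel. The character group of $\mathbf C$ is torsion-free, so $\det\circ F=\det^{\varepsilon q}$ implies $\psi\circ F=\psi^{\varepsilon q}$. The Lang–Steinberg theorem for $\ker\psi$ now gives $\psi(C_\Gamma(g))=Z$. ∎

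**Lemma 3** (cf. [GS, §12]). *Let $A$ be a central subgroup of odd order in a finite group $X$. Projection is a bijection from the real classes of $X$ to those of $X/A$, under which the strongly real classes correspond. In particular, $X$ has (P) if and only if $X/A$ does.*

*Proof.* Suppose that $hA$ inverts $gA$, and write $hgh^{-1}=z^2g^{-1}$ with $z\in A$. Then $h$ inverts $gz^{-1}$. If $h^2\in A$, we may multiply $h$ by an element of $A$ so that $h^2=1$. Thus real elements have real preimages, and strongly real elements have strongly real preimages.

If $g$ and $gz$ are both real, with $z\in A$, then $gz\sim g^{-1}z^{-1}\sim gz^{-1}$. Hence $g\sim gz^{2i}$ for all $i$, and so $g\sim gz$. This gives injectivity. Both properties clearly pass to quotients. ∎

## 3. Pairs

Fix $\lambda,\mu\in Z$. A **pair** is a finite-dimensional $k$-space $V$ with invertible operators $g,h$ such that
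$$hgh^{-1}=\lambda g^{-1},\qquad h^2=\mu .$$
Pairs are modules over an algebra, so the Krull–Schmidt theorem applies to them.

The homomorphism $F$ fixes the scalars $\lambda$ and $\mu$. It therefore acts on isomorphism classes of pairs, compatibly with direct sums. Lemma 1 gives the following principle.

> **(†)** Let $g\in\Gamma$. The isomorphism classes of the pairs $(g,h)$ with $h\in\Gamma$ are exactly the $F$-stable classes of pairs whose first operator has the Jordan form of $g$.

In any pair, $h$ maps the generalized $g$-eigenspace $V_\gamma$ onto $V_{\lambda/\gamma}$. So $V$ is the direct sum of the subpair $V'=\bigoplus_{\gamma^2\ne\lambda}V_\gamma$ and the subpairs $V_\alpha$ with $\alpha^2=\lambda$. The action of $F$ respects the splitting into $V'$ and its complement.

**Lemma 4.** *Every $\lambda$-symmetric Jordan form with no eigenvalue whose square is $\lambda$ belongs to a pair, unique up to isomorphism. Its dimension is even, say $2m$, and $\det h=(-\mu)^m$. If the Jordan form is $F$-stable, then so is the class of the pair.*

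*Proof.* Choose one eigenvalue $\gamma$ from each set $\{\gamma,\lambda/\gamma\}$ that occurs. Take a Jordan basis of the sum of the chosen spaces $V_\gamma$, followed by its image under $h$. In this basis,
$$g=\begin{pmatrix}J&0\\0&\lambda J^{-1}\end{pmatrix},\qquad h=\begin{pmatrix}0&\mu I_m\\ I_m&0\end{pmatrix},$$
where $J$ is determined by the given Jordan form. Conversely, these matrices form a pair. The last assertion follows from uniqueness. ∎

For $\alpha^2=\lambda$ and $\beta^2=\mu$, define a pair $L_j(\alpha,\beta)$ on $k[t]/(t-\alpha)^j$ by
$$g\cdot f(t)=tf(t),\qquad h\cdot f(t)=\beta f(\lambda/t).$$
This is well defined because $\lambda/t-\alpha=-\alpha t^{-1}(t-\alpha)$. The Jordan form of $g$ is $J_j(\alpha)$. On the basis $1,t-\alpha,(t-\alpha)^2,\dots$ the operator $h$ is triangular, with diagonal $\beta,-\beta,\beta,\dots$. Thus
$$\det h=(-1)^{\lfloor j/2\rfloor}\beta^j\quad\text{on }L_j(\alpha,\beta). \tag{1}$$

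**Lemma 5.** *Let $q$ be odd and $\alpha^2=\lambda$. In any pair, $V_\alpha$ is a direct sum of pairs $L_j(\alpha,\beta)$. These pairs are indecomposable and pairwise non-isomorphic, and*
$$F L_j(\alpha,\beta)\cong L_j\bigl(\chi(\lambda)\alpha,\ \varepsilon^{j-1}\chi(\mu)\beta\bigr). \tag{2}$$

*Proof.* As in [Wo] and [GS], consider
$$N=g-\lambda g^{-1}=g^{-1}(g+\alpha)(g-\alpha)$$
on $V_\alpha$. Here $g^{-1}(g+\alpha)$ is invertible, $N$ is nilpotent, and $hN=-Nh$.

The operator $h$ is diagonalizable. So for each $j$ we can choose a complement to $\ker N^{j-1}+N\ker N^{j+1}$ in $\ker N^j$ with a basis of $h$-eigenvectors. By the usual construction of a Jordan basis, the chains $v,Nv,\dots,N^{j-1}v$ starting at these eigenvectors together form a basis of $V_\alpha$.

Such a chain spans $k[g]v$, since $(g-\alpha)^jv=0$. If $hv=\beta v$, then $hf(g)v=\beta f(\lambda g^{-1})v$ for every polynomial $f$. Hence $k[g]v\cong L_j(\alpha,\beta)$.

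The pair $L=L_j(\alpha,\beta)$ is indecomposable because $g$ has a single block. It determines $\beta$ as the eigenvalue of $h$ on the top quotient $L/(g-\alpha)L$.

Since $\beta^{q-\varepsilon}=\chi(\mu)$, we have $\beta^{\varepsilon q}=\chi(\mu)\beta$. Likewise $\alpha^{\varepsilon q}=\chi(\lambda)\alpha$. Hence $FL\cong L_j(\chi(\lambda)\alpha,\beta')$ for some $\beta'$. If $\varepsilon=1$, then $\beta'=\beta^q$. If $\varepsilon=-1$, then $FL$ is the dual of $L^{(q)}$. Its top quotient is dual to the $g$-eigenline of $L^{(q)}$, so $\beta'=((-1)^{j-1}\beta)^{-q}$. This proves (2). ∎

## 4. Characteristic two: proof of Theorem A

In this section $q$ is even. Hermitian spaces are nondegenerate and finite-dimensional over $K=\mathbb F_{q^2}$, and $\bar c=c^q$.

An operator $s=1+a$ is unitary with $s^2=1$ if and only if $a$ is self-adjoint with $a^2=0$. The next lemma converts products into sums.

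**Lemma 6.** *Let $a^2=b^2=0$, and put $g=(1+a)(1+b)$ and $x=a+b$. Then $x^i$ and $(1+g)^i$ have the same rank for all $i$. So $g$ is unipotent if and only if $x$ is nilpotent, and they then have the same block sizes.*

*Proof.* Put $s=1+a$. Then $x=s(1+g)$ and $(1+g)s=sg^{-1}(1+g)$. By induction, $x^i=w_i(1+g)^i$ for some $w_i$ in the group $\langle s,g\rangle$. ∎

Call a partition **admissible** if it lists the block sizes of a nilpotent operator $x=a+b$, where $a$ and $b$ are self-adjoint operators on a Hermitian space and $a^2=b^2=0$.

### The obstruction

**Lemma 7.** *Let $a,b$ be self-adjoint operators on a Hermitian space $W$ with $a^2=b^2=0$, and put $x=a+b$. If $\ker x\subseteq\operatorname{im}x$, then $\dim W$ is even.*

*Proof.* Put $U=\operatorname{im}a+(\ker a\cap\ker b)$. Since $\operatorname{im}a\subseteq\ker a$ and $\operatorname{im}b\subseteq\ker b$, we have
$$U^\perp=\ker a\cap(\operatorname{im}a+\operatorname{im}b)=\operatorname{im}a+(\ker a\cap\operatorname{im}b)\subseteq U.$$
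On the other hand, $U\subseteq\ker a$, and
$$\ker a\cap\ker b\subseteq\ker x\subseteq\operatorname{im}x\subseteq\operatorname{im}a+\operatorname{im}b .$$
Hence $U\subseteq U^\perp$. So $U=U^\perp$ and $\dim W=2\dim U$. ∎

**Proposition 8.** *The odd parts of an admissible partition satisfy $(*)$.*

*Proof.* Let $x=a+b$ realize the partition on a Hermitian space $V$. Suppose that $\nu_{2i-1}-\nu_{2i}>2$, and put $j=\nu_{2i-1}-2$. Then $j$ is odd and positive, $x$ has no block of size $j$, and exactly $2i-1$ blocks have odd size greater than $j$.

The operator $x^2=ab+ba$ commutes with $a$ and $b$, and hence so does $x^{j-1}$. Following the usual device of [Wa], give $W=V/\ker x^{j-1}$ the nondegenerate Hermitian form $(x^{j-1}u,v)$. Then $a$ and $b$ induce self-adjoint operators of square zero on $W$.

The blocks of $x$ on $W$ have sizes $l-j+1$, where $l$ runs through the block sizes $l\ge j$ on $V$. None has size $1$, so $\ker x\subseteq\operatorname{im}x$ on $W$. Exactly $2i-1$ have odd size, so $\dim W$ is odd. This contradicts Lemma 7. ∎

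### The constructions

**Proposition 9.** *Every partition whose odd parts satisfy $(*)$ is admissible.*

*Proof.* By taking orthogonal sums, it suffices to treat $(1)$, $(j,j)$, $(2j)$ and $(2j+1,2j-1)$ for $j\ge1$.

*Type $(1)$.* Take $a=b=0$.

*Type $(j,j)$.* Take $\lambda=\mu=1$ and $\varepsilon=-1$. The pair $L=L_j(1,1)$ is defined over $\mathbb F_2$, so $F^2L\cong L$. Thus $L\oplus FL$ is $F$-stable, and by Lemma 1 it is realized by a pair $(g,h)$ in $GU_{2j}(q)$. Apply Lemma 6 to the factorization $g=h\cdot hg$.

*Type $(2j)$.* Take a basis $v_1,\dots,v_{2j}$, with $(v_i,v_l)=1$ if $i+l=2j+1$ and $(v_i,v_l)=0$ otherwise. Put $v_{2j+1}=0$. For odd $i$ set $av_i=v_{i+1}$ and $bv_i=0$. For even $i$ set $av_i=0$ and $bv_i=v_{i+1}$.

Then $a^2=b^2=0$ and $a+b$ has a single block. Both operators are self-adjoint, because $i+l=2j$ forces $i\equiv l\pmod 2$.

*Type $(2j+1,2j-1)$.* We put a Hermitian form on one of the band modules for dihedral $2$-groups described by Ringel [Ri]. His classification is not needed.

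The algebra $A=K\langle a,b\rangle/(a^2,b^2)$ has the alternating words as a basis. Let $u\mapsto u^*$ be the anti-automorphism that reverses words and conjugates scalars. Choose $c\in K\setminus\mathbb F_q$, and define a linear map $\tau:A\to K$ by
$$\tau((ab)^j)=c,\qquad\tau((ba)^j)=\bar c,\qquad\tau(w)=0\ \text{ for all other words } w.$$
Then $(u,v)=\tau(v^*u)$ is a Hermitian form on $A$, for which the left multiplications by $a$ and $b$ are self-adjoint.

Let $I$ be spanned by $\bar c(ab)^j+c(ba)^j$ and all words of length greater than $2j$. This is an ideal contained in $\ker\tau$, so the form and the operators pass to $V=A/I$. The space $V$ is graded by length. Its pieces in degrees $0,1,\dots,2j$ have dimensions $1,2,\dots,2,1$, so $\dim V=4j$.

Degree $i$ pairs only with degree $2j-i$. The pairing of degrees $0$ and $2j$ is nonzero. For $0<i<2j$, words of lengths $i$ and $2j-i$ pair nontrivially exactly when their first letters differ. So the form on $V$ is nondegenerate.

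The operator $x=a+b$ satisfies $x^{2j+1}=0$ and $\tau(x^{2j}\cdot1)=c+\bar c\ne0$. Its largest block therefore has size $2j+1$. Its image is spanned by $a+b$ and the words of length at least $2$, and so has codimension $2$. Thus there are exactly two blocks, of sizes $2j+1$ and $2j-1$. ∎

### Proof of Theorem A

Since $|Z|$ is odd, Lemma 3 lets us assume $Y=1$. If $h\in\Gamma$ inverts $g$, then so does every odd power of $h$. One of these powers has $2$-power order, and hence determinant $1$. Elements of order at most $2$ also have determinant $1$. So an element of $G_D$ is real, or strongly real, in $G_D$ exactly when it is so in $\Gamma$. The statement about reality now follows from Lemma 1.

Let $g$ be $1$-symmetric, and take $\lambda=\mu=1$. By (†) and Lemma 4, $g$ is strongly real provided that its blocks with eigenvalue $1$ are the Jordan form of an $F$-stable pair.

If $\varepsilon=1$, a direct sum of pairs $L_j(1,1)$ will do, since these are defined over $\mathbb F_2$. If $\varepsilon=-1$ and $(*)$ holds, take $a,b$ from Proposition 9. The pair $((1+a)(1+b),\,1+a)$ has the required Jordan form by Lemma 6. It is fixed by $F$ when written in an orthonormal basis.

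Conversely, let $\varepsilon=-1$, and let $h\in\Gamma$ satisfy $h^2=1$ and $hgh=g^{-1}$. The subspace $\ker(g-1)^n$ of $K^n$ is stable under $g$ and $h$. It is nondegenerate, since its orthogonal space is the complement $\operatorname{im}(g-1)^n$. On this subspace put $a=1+h$ and $b=1+hg$. Lemma 6 and Proposition 8 give $(*)$. ∎

## 5. Odd characteristic: proof of Theorem B

Part (b) follows directly from the definitions.

**Proof of (c).** By (†), we must find the values of $\det h$ on the $F$-stable pairs with the Jordan form of $g$. By Lemma 4, the summand $V'$ exists, is unique, is $F$-stable, and contributes $(-\mu)^{\dim V'/2}$.

By Lemma 5, the rest of the pair is specified by the multiplicities $\ell_j(\alpha',\beta')$ of the summands $L_j(\alpha',\beta')$, where $\alpha'=\pm\alpha$ and $\beta'=\pm\beta$. Put $\sigma_j=\varepsilon^{j-1}\chi(\mu)$. Having the right Jordan form and being $F$-stable mean exactly that
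$$\ell_j(\alpha',\beta)+\ell_j(\alpha',-\beta)=m_j(\alpha'),\qquad \ell_j(\alpha',\beta')=\ell_j(\chi(\lambda)\alpha',\sigma_j\beta'). \tag{3}$$

Suppose that $\chi(\lambda)=-1$. Then $m_j(\alpha)=m_j(-\alpha)$ because $g\in\Gamma$, so (3) has solutions. Every solution is a direct sum of pairs
$$L_j(\alpha,\beta')\oplus L_j(-\alpha,\sigma_j\beta').$$
By (1), each of these contributes $(\sigma_j\mu)^j=(\chi(\mu)\mu)^j$. So $n$ is even and $\det h=(\chi(\mu)\mu)^e(-\mu)^{n/2-e}$. This proves assertion 1.

Suppose that $\chi(\lambda)=1$. The second equation of (3) is vacuous when $\sigma_j=1$. When $\sigma_j=-1$, it forces $\ell_j(\alpha',\pm\beta)=m_j(\alpha')/2$. This proves assertion 2.

Now assume that solutions exist. Suppose first that $\chi(\mu)=1$ and that some $m_j(\alpha')>0$ with $j$ odd. Then $\sigma_j=1$. We may therefore replace one summand $L_j(\alpha',\beta')$ by $L_j(\alpha',-\beta')$, which changes the sign of $\det h$. All eigenvalues of $h$ are $\pm\beta$, so $\Delta=\{\pm\beta^n\}$.

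Otherwise, every odd $j$ that occurs has $\sigma_j=-1$. The summands of odd dimension then group into sums $L_j(\alpha',\beta)\oplus L_j(\alpha',-\beta)$, each contributing $(-\mu)^j$. A summand of even dimension $j$ contributes $(-\mu)^{j/2}$. So $n$ is even and $\det h=(-\mu)^{n/2}$. This proves assertion 3.

**Proof of (a).** The element $gY$ is real if and only if $hgh^{-1}=\lambda g^{-1}$ for some $\lambda\in Y$ and some $h\in\Gamma$ with $\det h\in D$. In particular $g$ must be $\lambda$-symmetric. Assume that it is, and put $d=d(g)$.

The solutions $h\in\Gamma$ form a coset of $C_\Gamma(g)$. By Lemma 2, their determinants form a coset $\delta Z^d$. Since $h^2$ centralizes $g$, we have $\delta^2\in Z^d$.

If $d$ is odd, it follows that $\delta\in Z^d$, so the coset contains $1$. If $d$ is even, then all blocks have even size, and (c) gives $\Delta(g,\lambda,\theta)=\{(-\theta)^{n/2}\}$. The coset is then $(-\theta)^{n/2}Z^d$, which meets $D$ exactly when $(-\theta)^{n/2}\in DZ^d$. ∎

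## 6. Proof of Theorem C

### Even $q$

By Theorem A we need only consider $\varepsilon=-1$. For a $1$-symmetric element, $\sum\nu_i\equiv n\pmod2$. So if $n\in\{2,4\}$, the nonzero $\nu_i$ form one of the lists $\emptyset$, $(1,1)$, $(1,1,1,1)$, $(3,1)$. All of these satisfy $(*)$.

For $n=3$ the element $J_3(1)$ violates $(*)$. For $n\ge5$ the element $J_5(1)\oplus I_{n-5}$ does.

### Odd $q$

By Lemma 3 we may assume that $Y$ is a $2$-group. Let $S$ be the Sylow $2$-subgroup of $Z$. Then $Y$ contains a non-square of $Z$ if and only if $Y=S$. If $|D|$ is odd, then $D\cap S=1$, and so $Y^n=1$. If $|D|$ is even, then $-1\in D$.

Let $R$ be the $2$-dimensional Jordan form with eigenvalues $\pm\sqrt{-1}$. It is $F$-stable and $1$-symmetric, and has determinant $1$. We use Theorem B throughout.

**Step 1: non-square $\lambda$.** Let $g\in G_D$ be $\lambda$-symmetric for a non-square $\lambda\in Y$. Then $Y=S=\langle\lambda\rangle$.

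If $|D|$ is even, then $\emptyset\ne\Delta(g,\lambda,1)\subseteq\{\pm1\}\subseteq D$, so $gY$ is strongly real.

Let $|D|$ be odd. Pairing the eigenvalues gives $\det g=(-1)^e\lambda^{n/2}$. This lies in $D\cap S=1$, so $(-1)^e=\lambda^{n/2}$. For $\mu\in Y$ we have $\mu^{n/2}=1$ if $\mu$ is a square, and $\mu^{n/2}=\lambda^{n/2}$ otherwise. Hence
$$\Delta(g,\lambda,\mu)=\{(-\lambda)^{n/2}\}\quad\text{for every }\mu\in Y. \tag{4}$$
If $|Y|=2$, then $-\lambda=1$. If $|Y|\ge4$, then $-\lambda$ generates $Y$. Thus the value in (4) is $1$, and $gY$ is strongly real, unless
$$|D|\text{ is odd and }|Y|=n_2=(q-\varepsilon)_2\ge4. \tag{5}$$
Under (5) the value is $-1$.

Suppose that (5) holds, and let $\lambda=\alpha^2$ generate $Y$. Take $g$ semisimple with eigenvalues $\alpha,-\alpha$, each once, and $1,\lambda$, each $(n-2)/2$ times. This Jordan form occurs in $\Gamma$, is $\lambda$-symmetric, and has determinant $-\lambda^{n/2}=1$. Since $d(g)=1$, the element $gY$ is real.

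If $g$ is $\lambda'$-symmetric, then $\gamma\mapsto\lambda'/\gamma$ preserves the set $\{1,\lambda\}$ of eigenvalues lying in $Z$. As $\lambda^2\neq1$, this forces $\lambda'=\lambda$. By (4), $gY$ is not strongly real. So (P) fails under (5), as the theorem asserts.

From now on assume that (5) does not hold. To verify (P), it then suffices to consider elements that are $\lambda$-symmetric for some $\lambda=\alpha^2\in Y$ with $\alpha\in Z$. For $n=2$ there are three types of such elements.

- **(I)** $g$ is semisimple with eigenvalues in $\{\pm\alpha\}$. Then $(gY)^2=1$, so $gY$ is strongly real.
- **(II)** $g$ has no eigenvalue $\pm\alpha$. Then $\Delta(g,\lambda,\mu)=\{-\mu\}$, so $gY$ is strongly real if $-1\in D$ or $-1\in Y$.
- **(III)** $g=J_2(\pm\alpha)$. Then $gY$ is real if and only if $-\theta\in DZ^2$.

**Step 2: $\varepsilon=1$.** For a square $\lambda$, the set $\Delta(g,\lambda,1)$ is $\{\pm1\}$ or $\{(-1)^{n/2}\}$. So (P) holds unless $n\equiv2\pmod4$ and $|D|$ is odd. Assume both conditions. Then $Y\le\{\pm1\}$.

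If $Y=1$, then $g=R^{\oplus n/2}$ is real and $\Delta(g,1,1)=\{-1\}$. So (P) fails.

If $Y=\{\pm1\}$ and $q\equiv1\pmod4$, then $-1$ is a square. The set $\Delta(g,\lambda,-1)$ is $\{\pm1\}$ or $\{1\}$, so (P) holds.

Let $Y=\{\pm1\}$ and $q\equiv3\pmod4$. If $n=2$, then type (III) is not real, because $-1\notin Z^2=DZ^2$. So (P) holds. If $n\ge6$, take
$$g=J_2(1)\oplus R^{\oplus(n-2)/2}.$$
This element is real and is not $(-1)$-symmetric. Moreover $\Delta(g,1,1)=\{-1\}$ and $\Delta(g,1,-1)=\emptyset$. So (P) fails.

**Step 3: $\varepsilon=-1$ and $n\ge3$.** Let $g$ be $1$-symmetric, and consider its blocks with eigenvalue $\pm1$. For square $\mu$, the set $\Delta(g,1,\mu)$ is empty exactly when such a block of even size has odd multiplicity. For non-square $\mu$, it is empty exactly when such a block of odd size has odd multiplicity.

Consider the following elements of $G_D$.

| Case | $g$ |
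|---|---|
| $n=3$ | $J_2(1)\oplus J_1(1)$ |
| $n\ge5$ | $J_3(1)\oplus J_2(1)\oplus I_{n-5}$ |
| $n=4$, $Y\ne S$ | $J_2(1)\oplus I_2$ |
| $n=4$, $-1\in D$ | $J_2(1)\oplus J_1(1)\oplus J_1(-1)$ |

Each has $d(g)=1$ and is $\lambda$-symmetric exactly for $\lambda=1$. In each case $\Delta(g,1,\mu)=\emptyset$ for all $\mu\in Y$. So (P) fails in these cases.

There remains the case $n=4$, $Y=S$, with $|D|$ odd. Here $|S|$ divides $4$. Since (5) fails, $|S|=2$. Thus $q\equiv1\pmod4$ and $-1$ is a non-square in $Z$.

A $1$-symmetric $g\in G_D$ has determinant $\pm1$, and hence determinant $1$. Each of $\Delta(g,1,1)$ and $\Delta(g,1,-1)$ contains $1$ unless it is empty. In dimension $4$, both are empty only for $g=J_2(\pm1)\oplus J_1(1)\oplus J_1(-1)$, which has determinant $-1$. So (P) holds.

**Step 4: $\varepsilon=-1$ and $n=2$.** An element of type (III) is $\lambda$-symmetric for only one $\lambda$. It is strongly real in $H$ if and only if $-\mu\in D$ for some non-square $\mu\in Y$.

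Suppose that $Y=S$, and choose $\theta\in S$. Since $S^2\le D$, we have $DZ^2\cap S\le D$. If type (III) is real, then $-\theta\in D$, so it is strongly real. Also $-1\in Y$, which deals with type (II). Thus (P) holds.

Suppose that $Y\ne S$. Type (III) is never strongly real, and it occurs, since $J_2(1)\in G_D$. So (P) requires $-\theta\notin DZ^2$, which means that $-1\in Z^2$ and $D\le Z^2$.

Given these two conditions, (P) holds if $-1\in D$ or $-1\in Y$. Otherwise $Y=1$ and $|D|$ is odd, and $R$ is real but not strongly real. So for $Y\ne S$, property (P) is equivalent to
$$1<\max(|D|_2,|Y|_2)<(q+1)_2.$$
This completes the proof. ∎

## 7. Proofs of the corollaries

### Proof of Corollary D

By [KL, Theorem 5.1.4], the full covering group of a simple group $PSU_n(q)$ with $n\ge3$ is $SU_n(q)$, with three exceptions. These are $(n,q)=(4,3),(4,2),(6,2)$, whose Schur multipliers are $C_3^2\times C_4$, $C_2$ and $C_2^2\times C_3$ respectively.

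For quotients of $SU_n(q)$, the claim is Theorem C with $D=1$. We show that (P) fails for every other cover $X$.

*The case $(4,3)$.* The quotient of $X$ by the $3$-part of its centre is a central quotient of $SU_4(3)$. So (P) fails by Theorem C and Lemma 3.

*The case $(4,2)$.* Here $X=Sp_4(3)$. Let $g=r\oplus I_2\in Sp_2(3)\times Sp_2(3)$, with $r$ of order $4$. It is real, since $r$ lies in a quaternion subgroup. An inverting involution would preserve the symplectic plane $\ker(g^2+1)$. It would act there as $\pm1$, which does not invert $r$.

*The case $(6,2)$.* The simple subgroup $SU_5(2)$ of $PSU_6(2)$ has trivial multiplier, so it lifts isomorphically to $X$. Its regular unipotent elements are real by Theorem A. Their images in $PSU_6(2)$ have block sizes $(5,1)$, which violate $(*)$. So they are not strongly real in $X$. ∎

### Proof of Corollary E

For even $q$, the numbers of real classes of the groups $GU_n(q)$ have generating function $\prod_i(1+t^i)/(1-qt^{2i})$; see [Go] and [AV, §3.1].

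The blocks of odd size with eigenvalue $1$ may be chosen freely, and they contribute $\prod_i(1-t^{2i-1})^{-1}=\prod_i(1+t^i)$. So the remaining Jordan data contribute $\prod_i(1-qt^{2i})^{-1}$.

Under $(*)$, the nonzero couples $(\nu_{2i-1},\nu_{2i})$ are:

- $(j,j)$ with $j$ odd, any number of times;
- $(j+1,j-1)$ with $j\ge2$ even, at most once;
- $(1,0)$, at most once.

Conversely, any such collection, arranged by decreasing sum, gives a non-increasing sequence satisfying $(*)$. These sequences therefore have generating function
$$(1+t)\prod_{i\ge1}\frac{1+t^{4i}}{1-t^{4i-2}}.$$
Hence $GU_n(q)$ has $c_n$ strongly real classes.

For general $H$, Lemma 3 lets us assume $Y=1$. Every real class of $\Gamma$ lies in $SU_n(q)$. By Lemma 2, the class of $g$ splits into
$$|Z:DZ^{d(g)}|=\gcd(d(g),|Z:D|)=\sum_{r\mid\gcd(d(g),\,|Z:D|)}\varphi(r)$$
classes of $G_D$. By Theorem A, these are strongly real exactly when the $\Gamma$-class is.

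The terms with $r=1$ contribute $c_n$ in total. A divisor $r>1$ of $|Z:D|$ is odd, so $r\ge3$. For classes with $r\mid d(g)$, condition $(*)$ therefore says that $\nu_{2i-1}=\nu_{2i}$ for all $i$. Dividing all block sizes by $r$ identifies these strongly real classes with the real classes of $GU_{n/r}(q)$ in which every block of odd size with eigenvalue $1$ has even multiplicity. There are $b_{n/r}$ of those. ∎
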